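\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\X}{\mathbb X}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\y}{{\boldsymbol y}}

\begin{document}
\title[Screened uniqueness criteria]{Screened uniqueness criteria for Gibbs point processes, with an application to hard disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two uniqueness criteria for Gibbs point processes with a non-negative pair potential on a complete separable metric space. Both involve the neighbourhood of a particle from which the neighbourhood of an adjacent particle has been removed. The first criterion counts only configurations of at least two points in that region. It also gives summable truncated correlation functions and a convergent expansion of the log-Laplace functional. For hard disks with excluded area $V$ it yields uniqueness and analyticity of the pressure for $zV\le 11\pi/3\approx11.52$, where the best previous bound was the spectral threshold $7.56$. The second criterion allows unbounded weights. It implies that Jansen's continuum Fern\'andez--Procacci condition, originally imposed with a parameter $t>0$, guarantees uniqueness exactly for $t\ge-2$.
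\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Gibbs point process in infinite volume is specified by conditional probabilities, and these need not determine it. Finding the activities $z$ at which they do is a basic problem of statistical mechanics and stochastic geometry. For non-negative pair potentials on a general space, Jansen~\cite{J} proved uniqueness, together with convergent expansions, under a continuum form $(\mathsf{FP}_t)$, $t>0$, of the condition of Fern\'andez and Procacci~\cite{FP}. For hard disks with excluded area $V$, her condition holds when $zV<0.5107$~\cite{FPS}.

Several methods have since gone further. Betsch and Last~\cite{BL} proved uniqueness whenever the associated random connection model is subcritical. For disks, simulations put this threshold at $zV\approx4.51$. Michelen and Perkins~\cite{MP1,MP2} carried the recursion of Weitz~\cite{W} over to the continuum. They obtained $zV<\e$ for all tempered repulsive potentials, $V$ being the temperedness constant, and a refinement in terms of a connective constant. Most recently, G\"obel, Jenssen, Michelen, Pappik, Perkins and Schiller~\cite{G} used the spectral gap of Kondratiev, Kuna and Ohlerich~\cite{KKO} to prove uniqueness and analyticity up to a spectral threshold, for exponentially decaying potentials in $\R^d$; see also~\cite{Ch}. For disks this gives $zV<7.559\ldots$, the best bound we know of in the literature.

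Our first main result (Theorems~\ref{thm:unique} and~\ref{thm:expansion}) is a criterion built from integrals of Fern\'andez--Procacci type, with three changes. The neighbourhood of a point is \emph{screened} by a neighbouring point, the one-particle integral is dropped, and the remaining integrals carry coefficients of at most $\e^{-2}$. For hard disks the criterion can be checked by hand, and gives uniqueness and analyticity for
\[
 zV\le 11\pi/3=11.519\ldots
\]
This exceeds the spectral threshold by more than one half.

Our second main result (Theorem~\ref{thm:weighted}) keeps the full generality of~\cite{J}, including unbounded weights. It shows that $(\mathsf{FP}_t)$ gives uniqueness for $t=-2$, even after screening. The value $-2$ cannot be lowered (Proposition~\ref{prop:optimal}).

The results have limits. We make no claim to improve the spectral threshold for hard spheres in dimension $d\ge3$, and we do not know the best coefficients in the first criterion. Our expansions are centred at the given activity, since the Mayer series need not converge there.

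The proofs rest on a recursion for the probability that a neighbourhood is empty. As in~\cite{W,MP1}, the neighbourhood is emptied gradually. The difference is that interactions inside the neighbourhood are kept exactly, and only interactions with its exterior are passed to the next generation. The idea that single neighbours cause no branching is familiar from monomer--dimer systems and claw-free graphs~\cite{HL,vdB,CS}. Keeping track of the parent vertex was used for cluster expansions by Temmel~\cite{T}.

Section~\ref{sec:main} states the results and Section~\ref{sec:rec} derives the recursion. The first criterion is proved in Section~\ref{sec:unique}, the expansions in Section~\ref{sec:exp}, and the second criterion in Section~\ref{sec:weighted}. Appendix~\ref{app} evaluates the integrals for hard disks.

\section{Main results}\label{sec:main}

\subsection{Setting}
Let $\X$ be a complete separable metric space with a locally finite measure $\lambda$. Let $v:\X^2\to[0,\infty]$ be measurable and symmetric, and let $z:\X\to\R_+$ be integrable on bounded sets. Write $\lambda_z=z\lambda$, and let $\|\cdot\|$ be the norm of $L^1(\lambda_z)$. For $x,y\in\X$ and $\y\in\X^k$ set
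\[
 f_x(y)=f(x,y)=\e^{-v(x,y)}-1,\qquad w_x=1+f_x=1-|f_x|,
\]
\[
 w_\y=\prod_{j=1}^k w_{y_j},\qquad H(\y)=\sum_{i<j}v(y_i,y_j).
\]
We write $x\sim y$ if $f(x,y)\neq0$; this may happen with $x=y$. The set $\mathscr G(z)$ of Gibbs measures consists of the laws of locally finite point processes $\eta$ such that, for all measurable $F\ge0$,
\begin{equation}\tag{GNZ}\label{gnz}
 \mathsf E\sum_{x\in\eta}F(x,\eta-\delta_x)=\int\mathsf E\Bigl[F(x,\eta)\prod_{y\in\eta}w_x(y)\Bigr]\dd\lambda_z(x).
\end{equation}
Points are counted with multiplicity. We assume throughout that $\|f_x\|<\infty$ for all $x$. Then $\mathscr G(z)\ne\varnothing$ \cite[Theorem B.1]{J}. The correlation functions of a Gibbs measure are
\[
 \rho_k(\y)=z(y_1)\cdots z(y_k)\,\e^{-H(\y)}\,\mathsf E\prod_{x\in\eta}w_\y(x)\le z(y_1)\cdots z(y_k)
\]
\cite[Lemma 2.2]{J}. The truncated correlation functions, or factorial cumulant densities, are denoted by $\rho_k^{\mathsf T}$.

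For a measurable function $\alpha\ge0$ put $Z_0(\alpha)=1$ and
\[
 Z_k(\alpha)=\frac1{k!}\int_{\X^k}\alpha^{\otimes k}\e^{-H}\dd\lambda_z^k,\qquad \Xi(\alpha)=\sum_{k\ge0}Z_k(\alpha).
\]
The \emph{screened integrals} of $p\sim x$ are $Z_k(p,x):=Z_k(w_p|f_x|)$, that is,
\[
 Z_k(p,x)=\frac1{k!}\int_{\X^k}\prod_{j=1}^k\bigl(1+f(p,y_j)\bigr)|f(x,y_j)|\prod_{i<j}\bigl(1+f(y_i,y_j)\bigr)\dd\lambda_z^k(\y).
\]
For hard particles, $Z_k(p,x)$ is the weight of the configurations of $k$ disjoint particles that all overlap $x$ and all avoid $p$.

\subsection{Uniqueness and convergent expansions}
Set
\[
 \kappa_m=\Bigl(\frac{m-1}{m+1}\Bigr)^{m+1}<\e^{-2}\quad(m\in\N),\qquad\kappa_\infty=\e^{-2}.
\]

\begin{theorem}\label{thm:unique}
Assume $C:=\sup_x\|f_x\|<\infty$. Let $n\in\N\cup\{\infty\}$ be such that $Z_k(p,x)=0$ for all $k>n$ and all $p\sim x$. If
\begin{equation}\tag{$\mathsf S$}\label{S}
 \theta:=\sup_{p\sim x}\ \sum_{k=2}^n\kappa_{nk}\,Z_k(p,x)<1,
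\end{equation}
then $\#\mathscr G(z)=1$.
\end{theorem}

The index $nk$ is a product. The choice $n=\infty$ is always allowed, and then \eqref{S} reads $\sup_{p\sim x}\sum_{k\ge2}Z_k(p,x)<\e^2$. The constant $C$ need not be small.

\begin{theorem}\label{thm:expansion}
Under the assumptions of Theorem~\ref{thm:unique}, put
\begin{equation}\label{K}
 K=\max\Bigl\{1,\frac{C(1+C)\e^C}{1-\theta}\Bigr\},\qquad\delta=\frac1{8K^2}.
\end{equation}
Then the Gibbs measure satisfies, for all $x\in\X$,
\begin{equation}\label{trunc}
 \sum_{k=0}^\infty\frac{\delta^k}{k!}\int_{\X^k}|\rho^{\mathsf T}_{k+1}(x,\y)|\dd\lambda^k(\y)\le2\rho_1(x).
\end{equation}
For every complex $u\in L^1(\lambda_z)$ with $|u|\le\delta$,
\begin{equation}\label{loglap}
 \mathsf E\prod_{x\in\eta}\bigl(1+u(x)\bigr)=\exp\Bigl(\sum_{k=1}^\infty\frac1{k!}\int u^{\otimes k}\rho_k^{\mathsf T}\dd\lambda^k\Bigr).
\end{equation}
The series converges absolutely, and its modulus is at most $2\|u\|$.
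\end{theorem}

With $u=\e^{-h}-1$, Eq.~\eqref{loglap} is an expansion of the log-Laplace functional. The assumptions are monotone in $z$. Both theorems therefore apply, with the same $\delta$, to every smaller activity function, and in particular in finite volume.

\begin{cor}[Hard disks]\label{cor:disks}
Let $\X=\R^2$ with Lebesgue measure. Let $v(x,y)=\infty$ if $|x-y|<1$ and $v(x,y)=0$ otherwise, so that $V=\pi$. Then Theorems~\ref{thm:unique} and~\ref{thm:expansion} apply to every activity function $z\le11/3$. In particular the Gibbs measure is unique. Moreover the pressure is real-analytic on $(0,11/3]$.
\end{cor}

\begin{example}[Parallel hard squares]
Replace the Euclidean norm by the maximum norm, so that $V=4$. A screened neighbourhood lies in three of the four unit squares with corner $x$, and each of them holds at most one point. Thus $n=3$. Comparing fractional parts of coordinates gives
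\[
 Z_2\le\bigl(\tfrac12+\tfrac12+\tfrac34\bigr)z^2,\qquad Z_3\le\bigl(\tfrac14-\tfrac1{36}\bigr)z^3 .
\]
Condition \eqref{S} holds for $zV\le8.5$. The spectral threshold is $zV=1/\max_s(-\sin s/s)\approx4.60$.
\end{example}

\begin{remark}[Size of the coefficients]
The hard-core lattice gas on the tree of degree $\Delta\ge3$ has several Gibbs measures exactly when
\begin{equation}\label{kelly}
 z>(\Delta-1)^{\Delta-1}/(\Delta-2)^\Delta,
\end{equation}
see~\cite{Ke}. For $\Delta=3$ this threshold is $4$, while \eqref{S} gives $z<(5/3)^{5/2}\approx3.59$. So the range of activities in Theorem~\ref{thm:unique} cannot in general be enlarged by a factor $1.12$.
\end{remark}

\subsection{About the case $t\le0$}
The hypothesis of \cite[Theorem 2.3]{J} is that, for some $t>0$ and some measurable $a:\X\to\R_+$,
\begin{equation}\tag{$\mathsf{FP}_t$}\label{FP}
 \Xi\bigl(|f_x|\,\e^{a+t}\bigr)\le\e^{a(x)}\qquad\text{for $\lambda$-almost all }x.
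\end{equation}
This allows $C=\infty$, as happens for hard spheres with unbounded radii. The next theorem does so too.

\begin{theorem}\label{thm:weighted}
Suppose that there is a measurable $a:\X^2\to\R_+$, not necessarily symmetric, with
\begin{equation}\label{SFP}
 \Xi\bigl(w_p|f_x|\,\e^{a(x,\cdot)-2}\bigr)\le\e^{a(p,x)}\qquad\text{for all }p\sim x.
\end{equation}
Then $\#\mathscr G(z)=1$. In particular, \eqref{FP} implies uniqueness for every $t\ge-2$.
\end{theorem}

\begin{prop}\label{prop:optimal}
For every $t<-2$ there is a model that satisfies \eqref{FP} and has several Gibbs measures.
\end{prop}

Screening is a separate gain from the factor $\e^2$. For hard disks, $(\mathsf{FP}_{-2})$ gives $zV<0.5107\,\e^2\approx3.77$. Condition \eqref{SFP} with constant $a$ gives $zV\le6.6$; take $z\e^{a-2}=5/4$ and use Lemma~\ref{lem:disks}.

\section{Generating functionals. The screened recursion}\label{sec:rec}

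Fix $\mathsf P\in\mathscr G(z)$. For complex $g$ with $\|g-1\|<\infty$, let
\[
 B(g)=\mathsf E\prod_{x\in\eta}g(x).
\]
This is well defined, because the bound on $\rho_k$ gives $\mathsf E\prod_{x\in\eta}(1+|u(x)|)\le\e^{\|u\|}$. Let $\A$ be the set of measurable $g:\X\to[0,1]$ with $\|1-g\|<\infty$, equipped with the $L^1$-distance. It is stable under multiplication by $w_y$. The following identities are forms of the classical Bogoliubov equation.

\begin{lemma}\label{lem:B}
If $g-1$ and $\alpha$ are in $L^1(\lambda_z)$, and $g_s=g+s\alpha$, then
\begin{align}
 B(g+\alpha)&=\sum_{k\ge0}\frac1{k!}\int\alpha^{\otimes k}\e^{-H}B(gw_\y)\dd\lambda_z^k(\y),\label{taylor}\\
 \frac{\mathrm d}{\mathrm ds}B(g_s)&=\int\alpha(y)B(g_sw_y)\dd\lambda_z(y).\label{bog}
\end{align}
On $\A$ the functional $B$ is increasing, continuous and strictly positive. The ratios $B(gw_x)/B(g)$, for $g\in\A$ and $x\in\X$, determine $\mathsf P$.
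\end{lemma}

\begin{proof}
Expand $\prod_{x\in\eta}(g+\alpha)(x)$ in powers of $\alpha$ and apply \eqref{gnz} $k$ times to the $k$-th term. This gives \eqref{taylor}. Termwise differentiation, followed by \eqref{taylor} for $gw_y$ and $s\alpha w_y$, gives \eqref{bog}.

On $\A$, monotonicity is clear and continuity follows from \eqref{bog}. By \eqref{taylor},
\begin{equation}\label{upper}
 B(g+\alpha)\le\Xi(\alpha)B(g)\le\e^{\|\alpha\|}B(g)\qquad(g\in\A,\ \alpha\ge0).
\end{equation}
The choice $\alpha=1-g$ shows $B(g)>0$. With the same choice, \eqref{bog} expresses $\frac{\mathrm d}{\mathrm ds}\log B(g_s)$ through the ratios. Since $B(1)=1$, they determine $B$ on $\A$, hence the Laplace functional.
\end{proof}

\begin{definition}
A \emph{pair at $x$} is a pair of functions $(\alpha,\beta)$ with $0\le\alpha\le|f_x|$, $\beta\in\A$ and $\beta\le w_x$. It is \emph{screened by $p$} if in addition $p\sim x$ and $\alpha\le w_p|f_x|$. We set
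\[
 L(\alpha,\beta)=\log B(\alpha+\beta)-\log B(\beta)\in[0,\|\alpha\|].
\]
\end{definition}

For example, $(g|f_x|,gw_x)$ is a pair at $x$ for every $g\in\A$. The basic observation is that for every pair $(\alpha,\beta)$ at $x$ and every $y\sim x$,
\begin{equation}\label{child}
 \bigl(\beta|f_y|,\ (\alpha+\beta)w_y\bigr)\ \text{ is a pair at $y$, screened by $x$, with sum }\alpha w_y+\beta .
\end{equation}
When $x$ and $\beta$ are fixed, we write $\ell(y;\alpha)$ for the value of $L$ on the pair \eqref{child}, and
\[
 Y(\alpha)=B(\alpha+\beta)/B(\beta).
\]
For $\alpha'\le\alpha$ and $\alpha_s=\alpha'+s(\alpha-\alpha')$, Eq.~\eqref{bog} becomes the \emph{screened recursion}
\begin{equation}\label{rec}
 \frac{\mathrm d}{\mathrm ds}Y(\alpha_s)=\int(\alpha-\alpha')(y)\,\e^{-\ell(y;\alpha_s)}\,Y(\alpha_sw_y)\dd\lambda_z(y).
\end{equation}
The same $\beta$ appears on both sides. Hence $Y(\alpha_sw_y)\le Y(\alpha_s)$, an inequality on which both criteria depend.

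We also use \eqref{taylor} directly. For $y_1,\dots,y_k\sim x$, let $\beta_j=\beta w_{y_1}\cdots w_{y_j}$. Each pair $\pi_j=(\beta_{j-1}|f_{y_j}|,\beta_j)$ is screened by $x$, and
\begin{equation}\label{W}
 Y(\alpha)=\sum_{k\ge0}W_k,\qquad W_k=\frac1{k!}\int\alpha^{\otimes k}\e^{-H}\e^{-\sum_jL(\pi_j)}\dd\lambda_z^k .
\end{equation}

\begin{lemma}\label{lem:comp}
Let $Q$ be a bounded real function on a set of pairs at $x$. Suppose that every pair in the set satisfies
\[
 Q(\alpha,\beta)\le\int_0^1\!\!\int\alpha(y)\,Q^+(s\alpha w_y,\beta^y)\dd\lambda_z(y)\dd s,
\]
where $\beta^y$ is $\beta$ or $\beta w_y$ and the pairs on the right belong to the set. Then $Q\le0$.
\end{lemma}

\begin{proof}
Let $q(t)$ be the supremum of $Q^+$ over the pairs with $\|\alpha\|\le t$. Then $q$ is bounded and increasing, and $q(t)\le\int_0^tq$. Gronwall's lemma gives $q=0$.
\end{proof}

\section{An a priori estimate. Uniqueness}\label{sec:unique}

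Theorems~\ref{thm:unique} and~\ref{thm:expansion} both follow from one estimate for approximate solutions of \eqref{bog}.

\begin{definition}
Let $S\ge0$. A bounded continuous function $h:\A\to\R$ is an \emph{$S$-solution} if
\begin{equation}\label{sol}
 \Bigl|(hB)(g+\alpha)-(hB)(g)-\int_0^1\!\!\int\alpha(y)\,(hB)(g_sw_y)\dd\lambda_z(y)\dd s\Bigr|\le S\bigl(B(g+\alpha)-B(g)\bigr)
\end{equation}
whenever $\alpha\ge0$ and $g,g+\alpha\in\A$.
\end{definition}

\begin{prop}\label{prop:apriori}
Under the assumptions of Theorem~\ref{thm:unique}, every $S$-solution satisfies
\[
 |h(g)-h(gw_x)|\le KS\qquad(g\in\A,\ x\in\X),
\]
with $K$ as in \eqref{K}.
\end{prop}

Fix an $S$-solution $h$. Put $Dh(\alpha,\beta)=h(\alpha+\beta)-h(\beta)$, and let $\varepsilon\in[0,\infty)$ be the supremum of $|Dh|$ over all screened pairs. For fixed $x$ and $\beta$, write $X(\alpha)=Y(\alpha)\,Dh(\alpha,\beta)$.

\begin{lemma}\label{lem:series}
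For every pair at $x$,
\begin{equation}\label{series}
 |X(\alpha)|\le\sum_{k\ge1}\frac1{k!}\int\alpha^{\otimes k}\e^{-H}\e^{-\sum_jL(\pi_j)}\sum_{j=1}^k\bigl(|Dh(\pi_j)|+S\bigr)\dd\lambda_z^k\le(\varepsilon+S)\sum_kkW_k .
\end{equation}
\end{lemma}

\begin{proof}
For a function $F$ of pairs at $x$, let
\[
 TF(\alpha,\beta)=\int_0^1\!\!\int\alpha(y)F(s\alpha w_y,\beta w_y)\dd\lambda_z(y)\dd s.
\]
Define $N(\alpha,\beta)=B(\beta)\sum_kkW_k$ and
\[
 \Sigma(\alpha,\beta)=\sum_{k\ge0}\frac1{k!}\int\alpha^{\otimes k}\e^{-H}(hB)(\beta w_\y)\dd\lambda_z^k,\qquad R=(hB)(\alpha+\beta)-\Sigma .
\]
Termwise integration gives
\[
 \Sigma=(hB)(\beta)+T\Sigma,\qquad N=B(\alpha+\beta)-B(\beta)+TN.
\]
By \eqref{sol}, it follows that $|R|-SN\le T(|R|-SN)$. Lemma~\ref{lem:comp} yields $|R|\le SN$. Now use $B(\beta)X=\Sigma+R-h(\beta)B(\alpha+\beta)$, expand the last term by \eqref{taylor}, and note that $h(\beta)-h(\beta w_\y)=\sum_jDh(\pi_j)$.
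\end{proof}

The next lemma says that a region which is likely to be empty transmits little influence. Let
\[
 \varphi_m(L)=m(1-\e^{-L/m})\quad(m\in\N),\qquad\varphi_\infty(L)=L.
\]

\begin{lemma}\label{lem:empty}
Let $(\alpha,\beta)$ be a pair at $x$. If $m=\infty$, or if $m\in\N$ and $Z_{m+1}(\alpha)=0$, then
\[
 |Dh(\alpha,\beta)|\le(\varepsilon+S)\,\varphi_m\bigl(L(\alpha,\beta)\bigr).
\]
\end{lemma}

\begin{proof}
If $\varepsilon+S=0$, use \eqref{series}. Otherwise rescale $h$ so that $\varepsilon+S=1$. Since $-h$ is also an $S$-solution, it suffices to prove $X\le\Phi_m(Y)$, where
\[
 \Phi_m(Y)=m(Y-Y^{1-1/m}),\qquad\Phi_\infty(Y)=Y\log Y .
\]
By \eqref{child}, we have $h((\alpha+\beta)w_y)\le h(\alpha w_y+\beta)+\varepsilon$ for $y\sim x$. Inserting this in \eqref{sol} and using \eqref{bog}, we obtain in the notation of \eqref{rec}
\begin{equation}\label{recX}
 X(\alpha)-X(\alpha')\le\int_0^1\!\!\int(\alpha-\alpha')(y)\,\e^{-\ell(y;\alpha_s)}(X+Y)(\alpha_sw_y)\dd\lambda_z(y)\dd s .
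\end{equation}

\emph{The case $m=\infty$.} Eq.~\eqref{rec} and the inequality $Y(s\alpha)\ge Y(s\alpha w_y)$ give
\[
 (Y\log Y)(\alpha)\ge\int_0^1\!\!\int\alpha(y)\,\e^{-\ell(y;s\alpha)}(Y+Y\log Y)(s\alpha w_y)\dd\lambda_z(y)\dd s .
\]
Subtract this from \eqref{recX} with $\alpha'=0$, and apply Lemma~\ref{lem:comp} to $X-Y\log Y$.

\emph{The case $m<\infty$.} We use induction. For $m=1$, Eq.~\eqref{series} gives $X\le W_1=Y-1$. Let $m\ge2$, and suppose that $Z_{m+1}(\alpha^*)=0$ but $X(\alpha^*)>\Phi_m(Y(\alpha^*))$. Choose $\gamma>0$ such that
\[
 G(\alpha)=X(\alpha)-\Phi_m(Y(\alpha))-2\gamma\|\alpha\|
\]
is positive at $\alpha^*$. The function $G$ is bounded and continuous on the complete metric space $\{0\le\alpha\le\alpha^*\}\subset L^1(\lambda_z)$. Ekeland's principle~\cite{E} provides $\alpha$ in this space with
\[
 G(\alpha)\ge G(\alpha^*),\qquad G(\alpha')\le G(\alpha)+\gamma\|\alpha-\alpha'\|\quad\text{for all $\alpha'$ in the space}.
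\]
In particular $X(\alpha)>\Phi_m(Y(\alpha))$, and the measure $\nu=\alpha\lambda_z$ is not zero.

Take $\alpha'=(1-\tau\mathbf 1_A)\alpha$ with $A$ measurable, apply \eqref{rec} and \eqref{recX}, divide by $\tau$, and let $\tau\downarrow0$. As $A$ is arbitrary, for $\nu$-almost all $y$ we get
\[
 \e^{-\ell(y;\alpha)}\Bigl(X(\alpha w_y)+Y(\alpha w_y)-\Phi_m'(Y(\alpha))\,Y(\alpha w_y)\Bigr)\ge\gamma>0 .
\]
Since $\int Z_m(\alpha w_y)\dd\nu(y)=(m+1)Z_{m+1}(\alpha)=0$, the induction hypothesis applies to $\alpha w_y$ for $\nu$-almost all $y$. It follows that
\[
 m-(m-1)Y(\alpha w_y)^{-1/(m-1)}>\Phi_m'(Y(\alpha))=m-(m-1)Y(\alpha)^{-1/m},
\]
that is,
\begin{equation}\label{large}
 Y(\alpha w_y)>Y(\alpha)^{1-1/m}\qquad\text{for $\nu$-almost all }y.
\end{equation}

We contradict \eqref{large} by averaging over a configuration of maximal size, as in proofs of Tur\'an's theorem. Let $j\in\{1,\dots,m\}$ be the largest integer with $Z_j(\alpha)>0$. For $\nu^{j+k}$-almost all $(\boldsymbol u,\y)\in\X^j\times\X^k$, any $j+1$ of the coordinates have infinite energy. If $H(\boldsymbol u)$ and $H(\y)$ are finite, then at most $j-k$ of the numbers $w_\y(u_i)\in[0,1]$ can be non-zero. Hence, for $\nu^j$-almost all $\boldsymbol u$ of finite energy,
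\begin{align*}
 \frac1j\sum_{i=1}^jY(\alpha w_{u_i})&\le\sum_{k=0}^j\Bigl(1-\frac kj\Bigr)W_k\le Y(\alpha)-\frac1m\sum_kkW_k\\
 &\le Y(\alpha)-\frac{X(\alpha)}m<Y(\alpha)^{1-1/m}.
\end{align*}
Here we used \eqref{W}, \eqref{series} and $X(\alpha)>\Phi_m(Y(\alpha))$. Such $\boldsymbol u$ form a set of positive measure, which contradicts \eqref{large}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
Let $(\alpha,\beta)$ be a pair at $x$ screened by $p$. The pairs $\pi_j$ are screened, so Lemma~\ref{lem:empty} applies to them with $m=n$. Thus
\[
 |Dh(\pi_j)|\le(\varepsilon+S)\min\{1,\varphi_n(L(\pi_j))\}.
\]
In the term $k=1$ of \eqref{series} we use the bound $1$. For $k\ge2$, put $t=\sum_jL(\pi_j)$. Concavity gives $\sum_j\varphi_n(L(\pi_j))\le\varphi_{nk}(t)$. Moreover
\[
 \max_{t\ge0}\ \e^{-t}\bigl(\varphi_m(t)-1\bigr)=\kappa_m,
\]
the maximum being attained at $\e^{-t/m}=\frac{m-1}{m+1}$, or at $t=2$ if $m=\infty$. Therefore $\e^{-t}\varphi_{nk}(t)\le\e^{-t}+\kappa_{nk}$, and \eqref{series} yields
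\[
 |X(\alpha)|\le(\varepsilon+S)\Bigl(Y(\alpha)-1+\sum_{k=2}^n\kappa_{nk}Z_k(p,x)\Bigr)+S\sum_kkW_k .
\]
By \eqref{rec}, $\sum_kkW_k=\frac{\mathrm d}{\mathrm ds}Y(s\alpha)|_{s=1}\le CY(\alpha)$. Divide by $Y(\alpha)\le\e^C$ and take the supremum over screened pairs:
\[
 \varepsilon\le(\varepsilon+S)\bigl(1-(1-\theta)\e^{-C}\bigr)+CS .
\]
Hence $\varepsilon+S\le(1+C)\e^CS/(1-\theta)$. To conclude, apply Lemma~\ref{lem:empty} with $m=\infty$ to the pair $(g|f_x|,gw_x)$, for which $L\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $B_1,B_2$ be the functionals of two Gibbs measures. Their average is again a Gibbs measure, with functional $B=(B_1+B_2)/2$. The function $h=B_1/B$ is continuous and takes values in $[0,2]$. It is a $0$-solution, because $B_1$ satisfies \eqref{bog}. Proposition~\ref{prop:apriori} gives $B_1(gw_x)/B_1(g)=B(gw_x)/B(g)$, and likewise for $B_2$. By Lemma~\ref{lem:B} the two measures coincide.
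\end{proof}

\section{Log-Laplace functional and truncated correlation functions}\label{sec:exp}

We apply Proposition~\ref{prop:apriori} to each truncated correlation function in turn. The error $S$ will involve only functions of lower order.

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
Fix a bounded Borel set $\Lambda$. Let $u$ be bounded and supported in $\Lambda$, with $\|u\|<\log2$. By \eqref{taylor}, for $g\in\A$ we may expand
\[
 h_u(g):=\log\frac{B(g(1+u))}{B(g)}=\sum_{k\ge1}\int u^{\otimes k}\dd\tau_k(g).
\]
Here $\tau_k(g)$ is a symmetric signed measure on $\Lambda^k$. Its $\lambda_z^k$-density is a fixed polynomial in the $[0,1]$-valued functions $g^{\otimes j}\e^{-H}B(gw_\y)/B(g)$, $j\le k$. Thus $\tau_k$ is bounded and continuous on $\A$ in total variation. Define
\[
 d_k=\sup_{g,y}\|\tau_k(gw_y)-\tau_k(g)\|_{\mathrm{TV}}<\infty,\qquad F(t,d)=(1+t)\e^d-1-d.
\]
Applying \eqref{bog} to both $g_s$ and $g_s(1+u)$ gives
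\begin{equation}\label{hu}
 \frac{\mathrm d}{\mathrm ds}(h_uB)(g_s)=\int\alpha(y)B(g_sw_y)\Bigl[h_u(g_sw_y)+F\bigl(u(y),h_u(g_sw_y)-h_u(g_s)\bigr)\Bigr]\dd\lambda_z(y).
\end{equation}
Integrate over $s$ and compare the terms of degree $k$ in $u$. This yields an identity between symmetric signed measures on $\Lambda^k$, because such measures are determined by the integrals of the functions $u^{\otimes k}$.

The Taylor coefficients of $F$ are non-negative, and $F(0,0)=\partial_dF(0,0)=0$. So the measure representing the degree-$k$ part of $F(\cdots)$ in \eqref{hu} has total variation at most
\[
 S_k:=\text{the coefficient of $t^k$ in }F\Bigl(t,\sum_{j<k}d_jt^j\Bigr).
\]
Consequently $g\mapsto\int\psi\dd\tau_k(g)$ is an $S_k$-solution for every measurable $\psi:\Lambda^k\to[-1,1]$. Proposition~\ref{prop:apriori} gives $d_k\le KS_k$.

The sums $\sigma_N=\sum_{k\le N}d_k\delta^k$ therefore satisfy $\sigma_0=0$ and $\sigma_N\le KF(\delta,\sigma_{N-1})$. For $0\le\sigma\le1/(2K)$ we have
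\[
 KF(\delta,\sigma)\le K(2\delta+\sigma^2)\le1/(2K).
\]
By induction, $\sum_kd_k\delta^k\le1/(2K)\le1/2$.

The definition of the truncated functions gives, as power series in $u$,
\[
 \sum_{k\ge0}\frac1{k!}\int u^{\otimes k}\rho^{\mathsf T}_{k+1}(x,\cdot)\dd\lambda^k=z(x)\frac{B((1+u)w_x)}{B(1+u)}=\rho_1(x)\,\e^{h_u(w_x)-h_u(1)} .
\]
Hence the left side of \eqref{trunc}, with $\Lambda^k$ in place of $\X^k$, is at most $\e^{1/2}\rho_1(x)$. Letting $\Lambda\uparrow\X$ proves \eqref{trunc}.

Now let $u\in L^1(\lambda_z)$ with $|u|\le\delta$. By \eqref{trunc}, the series in \eqref{loglap} is absolutely bounded by $2\|u\|$. With $\zeta u$ in place of $u$, both sides of \eqref{loglap} are analytic for $|\zeta|<1$ and continuous for $|\zeta|\le1$. They agree for small $\zeta$, hence also at $\zeta=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:disks}]
By Lemma~\ref{lem:disks} we may take $n=4$. We have
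\[
 \kappa_8=(7/9)^9<0.1042,\qquad\kappa_{12}=(11/13)^{13}<0.1140,\qquad\kappa_{16}=(15/17)^{17}<0.12 .
\]
For $z=11/3$, the same lemma gives
\[
 \theta\le0.1042\cdot0.578\,z^2+0.1140\cdot0.0326\,z^3+0.12\cdot0.000021\,z^4<0.810+0.184+0.001<1 .
\]
So \eqref{S} holds for all $z\le11/3$.

Let $z\in(0,11/3]$ be constant, and let $\Xi_\Lambda(\zeta)$ be the partition function of a square $\Lambda$ at activity $\zeta$. Apply \eqref{loglap} to the activity $z\mathbf 1_\Lambda$ with constant $u$. It shows that $|\Lambda|^{-1}\log\Xi_\Lambda(\zeta)$ is analytic for $|\zeta-z|<\delta z$ and bounded there by $(1+2\delta)z$. For positive $\zeta$ these functions converge to the pressure as $\Lambda\uparrow\R^2$ \cite[Chapter 3]{R}. Vitali's theorem completes the proof.
\end{proof}

\section{The weighted criterion}\label{sec:weighted}

With unbounded weights, and at the endpoint $t=-2$, a strict linear contraction is not available. We compare two Gibbs measures multiplicatively instead.

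\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Consider two Gibbs measures, and mark the quantities of Section~\ref{sec:rec} with indices $1$ and $2$. Since $v\ge0$, we have $\Xi(\alpha+\alpha')\le\Xi(\alpha)\Xi(\alpha')$. Together with \eqref{upper}, \eqref{SFP} and $1/8<\e^{-2}$, this gives
\[
 0\le L_i(\alpha,\beta)\le8\log\Xi(\alpha/8)\le8a(p,x)
\]
for every pair at $x$ screened by $p$. Hence there is a smallest $r\in[1,9]$ such that
\begin{equation}\label{ratio}
 L_i(\alpha,\beta)+a(p,x)\le r\bigl(L_j(\alpha,\beta)+a(p,x)\bigr)
\end{equation}
for all $p\sim x$, all such pairs, and $i,j\in\{1,2\}$.

Suppose $r>1$. Because $(r+1)\log r>2(r-1)$, we can choose $\vartheta<1$ with
\[
 \vartheta r\ge1,\qquad\vartheta r^{1+1/r}\ge\e^{2(1-1/r)}.
\]
Put $c=\vartheta r^2\ge1$ and $d=\vartheta r\ge1$. Fix $p\sim x$ and $\beta$, and let $m(y)=\e^{a(x,y)-2}$. Applied to the pairs \eqref{child}, inequality \eqref{ratio} gives
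\begin{equation}\label{holder}
 \e^{-\ell_2}\le\e^{-\ell_1/r}\e^{(1-1/r)a(x,y)}\le\bigl(c\,\e^{-\ell_1}\bigr)^{1/r}\bigl(d\,m(y)\bigr)^{1-1/r}.
\end{equation}

For $0\le\alpha\le w_p|f_x|$ define
\[
 U(\alpha)=Y_1(\alpha)^{c/r}\,\Xi(m\alpha)^{d(1-1/r)}.
\]
The ratios $q=Y_1(s\alpha w_y)/Y_1(s\alpha)$ and $q'=\Xi(sm\alpha w_y)/\Xi(sm\alpha)$ lie in $[0,1]$. Write $\ell_i=\ell_i(y;s\alpha)$. By \eqref{rec}, the inequality of arithmetic and geometric means, and \eqref{holder},
\begin{align*}
 \frac{\mathrm d}{\mathrm ds}U(s\alpha)&=U(s\alpha)\int\alpha\Bigl(\frac1r\,c\,\e^{-\ell_1}q+\Bigl(1-\frac1r\Bigr)d\,m\,q'\Bigr)\dd\lambda_z\\
 &\ge U(s\alpha)\int\alpha\,\e^{-\ell_2}\,q^{c/r}(q')^{d(1-1/r)}\dd\lambda_z=\int\alpha(y)\,\e^{-\ell_2}\,U(s\alpha w_y)\dd\lambda_z(y).
\end{align*}
Since $U(0)=Y_2(0)=1$, Lemma~\ref{lem:comp} applies to $Y_2-U$ and gives $Y_2\le U$. By \eqref{SFP},
\[
 L_2+a(p,x)\le\vartheta rL_1+\bigl(1+\vartheta(r-1)\bigr)a(p,x)\le\bigl(1+\vartheta(r-1)\bigr)\bigl(L_1+a(p,x)\bigr).
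\]
The same holds with the indices exchanged. As $1+\vartheta(r-1)<r$, this contradicts the choice of $r$.

Thus $r=1$, and $L_1=L_2$ on screened pairs. For an arbitrary pair, $Y_1$ and $Y_2$ then satisfy the same recursion \eqref{rec}, so they agree by Lemma~\ref{lem:comp}. Taking the pairs $(g|f_x|,gw_x)$ and using Lemma~\ref{lem:B}, we find that the two measures coincide.

Finally assume \eqref{FP} with $t\ge-2$. Setting $v(x,\cdot)=v(\cdot,x)=0$ for $x$ in the exceptional null set does not change $\mathscr G(z)$, and makes \eqref{FP} valid for all $x$. Then $\|f_x\|<\infty$ for all $x$, and \eqref{SFP} holds with $a(p,x)=a(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:optimal}]
Let $\X$ be the tree of degree $\Delta$ with counting measure. Let $v=\infty$ at graph distance at most $1$ and $v=0$ otherwise. Take $a\equiv1$ and $z=\e^{-t-1}/(\Delta+1)$. Then $\Xi(|f_x|\e^{1+t})\le\exp((\Delta+1)z\e^{1+t})=\e$, so \eqref{FP} holds. As $\Delta\to\infty$, we have $\Delta z\to\e^{-t-1}>\e$, while the right side of \eqref{kelly} is asymptotic to $\e/\Delta$. So there are several Gibbs measures for large $\Delta$.
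\end{proof}

\appendix
\section{Screened integrals for hard disks}\label{app}

\begin{lemma}\label{lem:disks}
For hard disks with constant activity $z$ and $p\sim x$, we have $Z_k(p,x)\le c_kz^k$, where
\[
 c_1=\frac\pi3+\frac{\sqrt3}2,\qquad c_2=\frac{\pi\sqrt3}3-\frac{\pi^2}{18}-\frac{11}{16}<0.578,\qquad c_3<0.0326,\qquad c_4<0.000021,
\]
and $c_k=0$ for $k\ge5$.
\end{lemma}

\begin{proof}
Let $D_y$ be the open unit disk with centre $y$, and take $x=0$. Moving $p$ radially to the unit circle shrinks $D_0\cap D_p$, by convexity. We may therefore replace $p$ by $(1,0)$ and define $c_k$ as the integral $Z_k$ of the crescent $D_0\setminus D_p$ at activity $1$.

Parametrize radii by $r=2\sin(b/2)$ with $0\le b\le\pi/3$, so that $r\dd r=\sin b\dd b$. For $|y|=r$ we have
\[
 A(r):=|D_0\setminus D_y|=b+\sin b,\qquad A'(r)=2\sqrt{1-r^2/4}.
\]
In particular $c_1=A(1)$.

\emph{Step 1: Pairs.} Let $M=D_0\cap D_p$ be the lens. Let $P(E,E')$ be the measure of the pairs in $E\times E'$ at distance at least $1$. At radius $r$ the lens has angular width $\pi-b$. Hence
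\begin{equation}\label{c2}
 c_2=\tfrac12P(D_0,D_0)-P(M,D_0)+\tfrac12P(M,M)=\int_0^{\pi/3}b(b+\sin b)\sin b\dd b+\tfrac12P(M,M).
\end{equation}
The integral equals $\frac{7\pi\sqrt3}{24}-\frac{\pi^2}{36}-\frac{13}{16}$.

The tips of the lens are $t_\pm=(\frac12,\pm\frac{\sqrt3}2)$. Its upper and lower halves have diameter $1$, and a unit disk that contains both tips contains $M$. Therefore
\[
 \tfrac12P(M,M)=\int_E|M\setminus D_y|\dd y,\qquad E=M\setminus D_{t_-}.
\]
For $y=(\xi_1,\xi_2)\in E$, the classical formula for the overlap of three equal disks reads
\begin{equation}\label{three}
 |M\setminus D_y|=\tfrac12\bigl(A(|y|)+A(|y-p|)-A(1)-\xi_2\bigr).
\end{equation}
To check it, let $J$ be the rotation by $\pi/2$. For $y$ in the interior of $E$, the circle $\partial D_y$ separates the tips, so it meets each of the two arcs of $\partial M$ once. The intersection points are
\[
 q_0=\frac y2-\frac{A'(|y|)}2\frac{Jy}{|y|},\qquad q_p=\frac{y+p}2+\frac{A'(|y-p|)}2\frac{J(y-p)}{|y-p|}.
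\]
The gradient of $|M\setminus D_y|$ is minus the integral of the outer normal over $\partial D_y\cap M$, which gives $J(q_0-q_p)$. This is also the gradient of the right side of \eqref{three}. Both sides vanish as $y\to0$, which proves \eqref{three}.

At radius $r$, the set $E$ consists of the polar angles between $\arccos(r/2)-\pi/3$ and $\arccos(r/2)$. Hence
\[
 |E|=\frac\pi6,\qquad\int_EA(|y|)\dd y=\frac{\pi\sqrt3}8,\qquad\int_E\xi_2\dd y=\frac{\pi\sqrt3}{12}-\frac14 .
\]
By symmetry $A(|y-p|)$ has the same integral as $A(|y|)$. Thus $\frac12P(M,M)=\frac{\pi\sqrt3}{24}-\frac{\pi^2}{36}+\frac18$, and \eqref{c2} gives the value of $c_2$.

\emph{Step 2: Comparison with arcs.} Two points of the closed unit disk with parameters $b,b'$ and distance at least $1$ subtend, at the origin, an angle of at least $2\pi/3-\sigma$, where $\sigma=(b+b')/2$. Indeed, at exactly this angle their squared distance is
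\[
 4\sin^2\sigma-8\sin(b/2)\sin(b'/2)\cos(\pi/3-\sigma).
\]
This is at most $1$ if $\sigma\le\pi/6$. For fixed $\sigma>\pi/6$ it is largest when one parameter equals $\pi/3$, and it then equals $1$.

Attach to each point the arc of the unit circle of length $2\pi/3-b$ centred at its polar angle. In a configuration counted by $c_k$, the arcs of $p,y_1,\dots,y_k$ do not overlap, and the arc of $p$ has length $\pi/3$. Integrating over the angles gives
\[
 c_k\le\frac1{k!}\int_{[0,\pi/3]^k}\Bigl(\sum_jb_j-\frac{(2k-5)\pi}3\Bigr)_+^k\prod_j\sin b_j\dd b_j .
\]
This vanishes for $k\ge5$. For $k=4$, the bound $\sin b\le\sqrt3/2$ gives $c_4\le\frac9{16}(\pi/3)^8/8!<0.000021$.

For $k=3$, let $m_i=\int_0^{\pi/3}(b-\pi/9)^i\sin b\dd b$. Integration by parts gives
\[
 m_0=\tfrac12,\qquad0<m_1<0.168,\qquad m_2<0.0874,\qquad m_3<0.0463.
\]
Write $s_+^3=s^3+(-s)_+^3$, and use $\sin b\le b$ in the second term. Then
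\[
 6c_3\le3m_0^2m_3+18m_0m_1m_2+6m_1^3+\frac{3!}{9!}\Bigl(\frac\pi3\Bigr)^9<0.1954 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}
\bibitem{vdB} J.~van den Berg, \emph{On the absence of phase transition in the monomer-dimer model}, in: Perplexing Problems in Probability, Birkh\"auser, 1999, 185--195.
\bibitem{BL} S.~Betsch and G.~Last, \emph{On the uniqueness of Gibbs distributions with a non-negative and subcritical pair potential}, arXiv:2108.06303.
\bibitem{Ch} Y.~J.~Chan, \emph{Witten Laplacian method for Gibbs point processes: exponential decay of correlations}, arXiv:2612.28431.
\bibitem{CS} M.~Chudnovsky and P.~Seymour, \emph{The roots of the independence polynomial of a clawfree graph}, J. Combin. Theory Ser. B 97 (2007), 350--357.
\bibitem{E} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.
\bibitem{FP} R.~Fern\'andez and A.~Procacci, \emph{Cluster expansion for abstract polymer models. New bounds from an old approach}, Comm. Math. Phys. 274 (2007), 123--140.
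\bibitem{FPS} R.~Fern\'andez, A.~Procacci and B.~Scoppola, \emph{The analyticity region of the hard sphere gas. Improved bounds}, J. Stat. Phys. 128 (2007), 1139--1143.
\bibitem{G} A.~G\"obel, M.~Jenssen, M.~Michelen, M.~Pappik, W.~Perkins and L.~Schiller, \emph{Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps}, arXiv:2606.28009.
\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb, \emph{Theory of monomer-dimer systems}, Comm. Math. Phys. 25 (1972), 190--232.
\bibitem{J} S.~Jansen, \emph{Cluster expansions for Gibbs point processes}, Adv. Appl. Probab. 51 (2019), 1129--1178; arXiv:1807.10725.
\bibitem{Ke} F.~P.~Kelly, \emph{Stochastic models of computer communication systems}, J. Roy. Statist. Soc. Ser. B 47 (1985), 379--395.
\bibitem{KKO} Yu.~Kondratiev, T.~Kuna and N.~Ohlerich, \emph{Spectral gap for Glauber type dynamics for a special class of potentials}, Electron. J. Probab. 18 (2013).
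\bibitem{MP1} M.~Michelen and W.~Perkins, \emph{Analyticity for classical gasses via recursion}, Comm. Math. Phys. 399 (2023), 367--388.
\bibitem{MP2} M.~Michelen and W.~Perkins, \emph{Potential-weighted connective constants and uniqueness of Gibbs measures}, arXiv:2109.01094.
\bibitem{R} D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.
\bibitem{T} C.~Temmel, \emph{Sufficient conditions for uniform bounds in abstract polymer systems and explorative partition schemes}, J. Stat. Phys. 157 (2014), 1225--1254.
\bibitem{W} D.~Weitz, \emph{Counting independent sets up to the tree threshold}, Proc. 38th ACM STOC (2006), 140--149.
\end{thebibliography}
\end{document}
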